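# The Record Length Needed for the Assessment of Long Range Correlation in Time Series Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sum of a few AR(1) processes can pass both the spectral and the random walk checks for long range correlation. Our first objective is to find exactly how long such an imitation survives when every method of analysis is allowed. For a class of Gaussian processes with Hurst exponent $H\neq1/2$, including fractional Gaussian noise and fractional ARIMA$(0,d,0)$, we prove that the total variation distance between $n$ observations and the nearest ARMA$(K,K)$ process is
$$\operatorname{erf}\big(2|\cos\pi H|\,n^{1/2}K^{1/4}e^{-\pi\sqrt K}\big)+o(1)$$
as $K\to\infty$, uniformly in $n$. If $H<1/2$ and white noise is added, $\pi\sqrt K$ becomes $\pi\sqrt{(3-4H)K}$, again with an explicit prefactor. The same analysis gives the exact asymptotic error of the best $K$-state predictor of fractional ARIMA. Our second objective is a single test that is valid against all ARMA$(K,K)$ processes. We construct one that needs no knowledge of $H$ and attains the optimal record length up to a power of $K$.

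## I. Introduction

Power law correlations are reported in hydrology, finance, physiology and many other fields [1], usually on the evidence of a power spectrum or a rescaled range plot. Rangarajan and Ding [2] showed that either tool can mislead, and proposed requiring the two exponents to satisfy $H=(1+\alpha)/2$. They also found that a sum of five AR(1) processes meets this requirement and that measurement noise obscures $H<1/2$. They left a rigorous statistical criterion for future work. This raises a quantitative question: for how many observations can a process with $K$ time scales imitate long range correlation?

Imitation by AR(1) sums goes back to Mandelbrot and Granger [3], and Sørbye, Myrvoll-Nilsen and Rue [4] documented its accuracy numerically. Shao [5] showed that finite samples cannot separate fractional ARIMA from ARMA processes of unrestricted order. Tests against spurious long memory [6] are aimed mainly at level shifts and trends.

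The closest quantitative results are recent. Song [7] placed the excess error of the best $K$-state predictor between $c_1e^{-c_2\sqrt K}$ and $c_3e^{-c_4\sqrt K}$, with unmatched constants. Darrow [8] determined, up to a power of $K$, the uniform error in approximating a power law by $K$ exponentials. For rational approximation of powers and the related quadrature problems, exact orders are known in integral norms [9,10], and Stahl [11] found the exact constant in the uniform norm. To our knowledge, neither the limiting distance between the laws of finite records nor the mean square constant that governs it has been found before.

In Section II we obtain both, and apply them to noisy data and to prediction. In Section III we construct the test.

## II. The Exact Limit on the Assessment of Long Range Correlation

We first state the main result. We then solve an extremal problem on which both halves of the proof depend, construct an imitation, and show that no other imitation does better. Examples follow.

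### A. Theoretical Considerations

The *target* is a zero mean stationary Gaussian process $\{\xi_k\}$ with autocovariance $C(k)=\langle\xi_j\xi_{j+k}\rangle$ of the form
$$C(k)=\varsigma\int_0^1s^{k-1}m(s)\,ds,\qquad k\ge1,\quad\varsigma=\pm1.\tag{1}$$
We assume that $m$ is positive, continuous and integrable on $(0,1)$, is bounded below by a power of $s$ near $0$, and satisfies $m(s)\sim m_0(1-s)^{\beta-1}$ as $s\to1$. Here $m_0>0$, $0<\beta<2$ and $\beta\ne1$. Thus $C(k)\sim\varsigma m_0\Gamma(\beta)k^{-\beta}$. We also assume that the spectrum $S(\lambda)=\sum_kC(k)e^{ik\lambda}$ is positive on $(0,\pi]$.

Throughout, $\sim$ means that the ratio tends to one. The constants implied by $\lesssim$, $\asymp$ and $O$ may depend on the target. We write $\|g\|^2=(2\pi)^{-1}\int_{-\pi}^{\pi}|g|^2d\lambda$.

Put $x=\sin^2(\lambda/2)$ and $t=(1-s)^2/(4s)$. Summing the geometric series gives $S(\lambda)=\Psi(x)$, where
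$$\Psi(x)=C(0)+\varsigma\int_0^1\Big[\frac{1-s^2}{4s^2(x+t)}-\frac1s\Big]m(s)\,ds.$$
Let $\mu$ be the image of $(1-s^2)m(s)\,ds/(4s^2)$ under $s\mapsto t$. Then
$$\Psi(x)-\Psi(x')=\varsigma\int_0^\infty\Big(\frac1{x+t}-\frac1{x'+t}\Big)d\mu(t).\tag{2}$$
In the variable $\eta=\sqrt t$,
$$d\mu\sim2^\beta m_0\,\eta^\beta d\eta\quad(\eta\to0),\qquad\int\frac{d\mu}{(1+t)^2}<\infty.\tag{3}$$
Rescaling $\eta$ by $\sqrt x$ shows that $S(\lambda)$ for $\beta<1$, and $S(\lambda)-S(0)$ for $\beta>1$, is asymptotic to
$$\varsigma\pi m_0\lambda^{\beta-1}/\cos(\pi\beta/2),\qquad\lambda\to0.\tag{4}$$
Hence $S(\lambda)\sim S_0\lambda^{-\alpha}$ for some $S_0>0$ and $|\alpha|<1$. Define
$$p=2(\alpha+\beta)-1,\qquad A=\pi m_0/S_0,\qquad L=2\pi\sqrt{K/p},\tag{5}$$
$$D_K=4^{p+1}A^2\sqrt{K/p}\;e^{-2\pi\sqrt{pK}}=\frac2\pi\,4^pA^2Le^{-pL}.\tag{6}$$
There are three cases, corresponding to the classification in Ref. [2].

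1. *Persistence:* $\beta<1$. Then $\alpha=1-\beta$, $H=1-\beta/2$, $p=1$ and $A=|\cos\pi H|$.
2. *Antipersistence:* $\beta>1$ and $\sum_kC(k)=0$. The same formulas hold.
3. *Nonzero sum:* $\beta>1$ and $\sum_kC(k)>0$. Then $\alpha=0$, $S_0=\sum_kC(k)$ and $p=2\beta-1$.

The imitations form the class $\mathcal M_K$ of zero mean stationary Gaussian processes whose autocovariance $\tilde C$ satisfies
$$\sum_{j=0}^Ka_j\tilde C(k+j)=0,\qquad k\ge1,\tag{7}$$
for some real polynomial $a(z)=\sum a_jz^j=\prod_{j=1}^K(z-s_j)$ with $|s_j|\le1$. The roots may be complex or repeated. The class contains every ARMA$(K,K)$ process, and in particular every sum of $K$ independent AR(1) processes and a white noise.

Let $\Delta(n,K)$ be the infimum over $\mathcal M_K$ of the total variation distance between $n$ consecutive observations of the target and of the imitation. One minus this distance is the smallest possible sum of the two error probabilities in testing one law against the other.

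**Main result.** *For every target,*
$$\lim_{K\to\infty}\ \sup_{n\ge1}\Big|\Delta(n,K)-\operatorname{erf}\Big(\tfrac12\sqrt{nD_K}\Big)\Big|=0.\tag{8}$$

Since $\mathcal M_K\subset\mathcal M_{K+1}$, we can invert Eq. (8). For fixed $b>0$, the least $K$ with $\Delta(n,K)\le\operatorname{erf}b$ is
$$\frac1{4\pi^2p}\Big[\log n+\log\log n+\log\frac{4^pA^2}{2\pi pb^2}+o(1)\Big]^2,\qquad n\to\infty.\tag{9}$$

The function $\Delta$ is nondecreasing in $n$, and $\operatorname{erf}$ rises continuously from 0 to 1. It therefore suffices to prove that $\Delta\to\operatorname{erf}(\sqrt\tau/2)$ whenever $nD_K\to\tau\in(0,\infty)$. In that regime $ne^{-pL}\asymp1/L$.

### B. Products of Hyperbolic Tangents

#### 1. A Lower Bound for Arbitrary Zeros

Fix an integer $J\ge0$ and put $L_1=L-L^{1/4}$. Let $T(w)=\prod_{j=1}^{2K+J}\tanh[(w-w_j)/2]$ with real $w_j$. We show that, uniformly in the $w_j$,
$$\int_{-L_1}^{L_1}F(w)\,dw\ge(4-o(1))Le^{-pL/2},\qquad F(w)=\frac{T(w)^2}{[2\cosh(w/2)]^{p}}.\tag{10}$$
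Such integrals are traditionally bounded by Jensen's inequality [8,10]. Used alone, it loses a factor of two, as it does in Szegő's problem on an interval [12]. We recover this factor from the function
$$\Omega(z)=[2\cosh(z/4)]^{-p}\prod_j\frac{\cosh[(z-w_j)/2]}{1+\cosh[(z-w_j)/2]}.\tag{11}$$

This function is bounded and analytic for $|\operatorname{Im}z|\le\pi$ and real on the real axis. Direct substitution gives
$$\Omega(w+i\pi)=T(w)[2\cosh(w/2)]^{-p/2}e^{-i\Theta(w)},$$
where $\Theta$ is real and
$$\Theta'(w)=\nu(w)=\frac p4\operatorname{sech}\frac w2+\frac12\sum_j\operatorname{sech}\frac{w-w_j}2.$$
Let $\kappa(w)=(2\pi)^{-1}\operatorname{sech}(w/2)$. The Poisson formula for the strip reads $\Omega(v)=\int\kappa(w-v)\operatorname{Re}\Omega(w+i\pi)\,dw$ for real $v$. By the Cauchy–Schwarz inequality,
$$\Omega(v)^2\le(\kappa*F)(v)\,(\kappa*\cos^2\Theta)(v).\tag{12}$$
Note that $\int\kappa=1$, $|\kappa'|\le\kappa/2$ and $|\nu'|\le\nu/2$.

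Put $L_2=L-L^{1/3}$ and $Y=\int_{-L_2}^{L_2}\kappa*F$. Since $F(w)\le e^{-p|w|/2}$,
$$Y\le\int_{-L_1}^{L_1}F+O\big(e^{-pL_1/2-(L_1-L_2)/2}\big)=\int_{-L_1}^{L_1}F+o(e^{-pL/2}).$$
It is thus enough to bound $Y$ from below.

Suppose first that $\nu(v)\le\log L$ at some $|v|\le L_2$. Equations (11) and (12) give
$$(\kappa*F)(v)\gtrsim e^{-p|v|/2-4\nu(v)}\ge L^{-4}e^{-pL_2/2}.$$
The logarithmic derivative of $\kappa*F$ is at most $1/2$ in modulus. Hence $Y\gtrsim L^{-4}e^{-pL_2/2}$, which is far more than is required.

Suppose instead that $\nu(v)>\log L$ for all $|v|\le L_2$. The function $\kappa(w-v)/\nu(w)$ and its $w$ derivative are bounded by $1/(\pi\nu(v))$. Integrating by parts over $|w-v|\le r$ gives
$$|(\kappa*\cos2\Theta)(v)|\lesssim(1+r)/\nu(v)+e^{-r/2}.$$
This is $o(1)$ for $r=\sqrt{\log L}$. Equation (12) then yields $Y\ge(2-o(1))\int_{-L_2}^{L_2}\Omega^2$. Because $\int_{-\infty}^\infty\log[1+\operatorname{sech}(v/2)]\,dv=\pi^2/2$,
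$$\int_{-L_2}^{L_2}\log\Omega^2\ge-\frac p2L_2^2-\pi^2(2K+J)-O(1)=-\frac p2(L_2^2+L^2)-O(1).$$
Now $(L_2^2+L^2)/(2L_2)=L+o(1)$. Jensen's inequality therefore gives $\int_{-L_2}^{L_2}\Omega^2\ge(2-o(1))Le^{-pL/2}$, and Eq. (10) follows.

#### 2. Well Placed Zeros

We next place zeros with a linearly decreasing density, a device familiar from rational and exponential approximation [8,13]. Put
$$\Lambda=2\pi\sqrt{(K+\tfrac12)/p}=L+o(1),\qquad\theta(w)=\frac p{\pi^2}\int_0^w(\Lambda-|v|)_+\,dv.$$
Then $\theta(\Lambda)=2K+1$. Define *nodes* $w_1,\dots,w_{2K+1}$ by $\theta(w_i)=i-\frac12$, and let
$$T_K(w)=\prod_i\tanh\frac{w-w_i}2\,\tanh\frac{w+w_i}2.$$
For $w\ge0$ and $\ell=\Lambda-w\ge2$ we show that
$$|T_K(w)|=2|\cos\pi\theta(w)|\,e^{-p\ell/2+r_K(w)},\tag{13}$$
where $r_K$ is uniformly bounded and tends to zero as $\min(w,\ell)\to\infty$.

Let $G(v)=-\log|\tanh(v/2)|$, so that $\int G=\pi^2/2$ and $G'=-1/\sinh$. Let $\sigma(t)=\lfloor t+\frac12\rfloor-t$. The counting measure of the points $\pm w_i$ is $d[\theta+\sigma(\theta)]$. Away from the nodes, integration by parts gives
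$$\log|T_K(w)|=-(G*\theta')(w)+\mathrm{PV}\!\int\frac{\sigma(\theta(v))}{\sinh(w-v)}\,dv.$$
The first term is $-p\ell/2+O(e^{-w}+e^{-\ell})$. We compare the second with the identity
$$\mathrm{PV}\!\int\frac{\sigma(t)\,dt}{\theta(w)-t}=\log|2\cos\pi\theta(w)|,$$
which follows from the Fourier series of $\sigma$.

On $|v-w|\le1$ we have $\theta'\asymp\ell$. As $\theta'$ is Lipschitz,
$$\frac{\theta'(v)}{\theta(w)-\theta(v)}=\frac1{w-v}+O(1/\ell).$$
The part of the $t$ integral outside $\theta([w-1,w+1])$ is $O(1/\ell)$, because $\sigma$ has a bounded primitive. The two principal values therefore differ by
$$\int\sigma(\theta(w-v))\Big[\frac1{\sinh v}-\frac{\mathbf 1_{|v|\le1}}v\Big]dv+O(1/\ell).$$
The bracket is a fixed integrable function, so this is bounded. It tends to zero as $\ell\to\infty$, since the integral of $\sigma(\theta(w-v))$ over any fixed bounded $v$ interval is $O(1/\ell)$. This proves Eq. (13).

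### C. Failure of All Methods for Short Records

#### 1. Construction of the Imitation

For large $K$ we construct a process in $\mathcal M_K$ with strictly positive spectrum $S_K$. There are a frequency $\lambda_0\asymp e^{-L}$ and a constant $c\in(0,1)$ such that, with $\varepsilon=S_K/S-1$:

- **(a)** $S_K\asymp S$ and $\varepsilon^2\lesssim e^{-pL}/\lambda$ on $[\lambda_0,\pi]$;
- **(b)** $\int_{\lambda_0}^\pi\varepsilon^2d\lambda\le(4\pi+o(1))D_K$;
- **(c)** for $0<\lambda\le\lambda_0$, $S_K(\lambda)$ lies between $S(c\lambda)$ and $S(\lambda_0)$.

We use rational interpolation of $\Psi$. Equations (14) and (15) are forms of its classical error formula and extremal property [14].

Write $y=\sin(\lambda/2)=\operatorname{sech}w$. Put $y_i=\operatorname{sech}w_i$, $x_i=y_i^2$ and $\Pi(t)=\prod_i(t+x_i)$. By Eq. (3), the measure $d\mu/\Pi$ has moments up to order $2K-1$. Its $K$ point Gauss rule has positive points $t_j$ and positive weights, which we write as $\mu_j/\Pi(t_j)$. Define $S_K(\lambda)=\Psi_K(x)$ by
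$$\Psi_K(x)=\Psi(x_1)+\varsigma\sum_{j=1}^K\mu_j\Big(\frac1{x+t_j}-\frac1{x_1+t_j}\Big).$$
Each $1/(x+t_j)$ is an AR(1) spectrum, so Eq. (7) holds.

Let $\mathcal L$ denote the integral against $d\mu/\Pi$ minus the Gauss sum. It annihilates polynomials of degree at most $2K-1$. The polynomial $\Pi(t)(x_1-x)/(x_1+t)$ has degree at most $2K$ and equals $\Pi(-x)$ at $t=-x$. Hence Eq. (2) gives
$$\Psi(x)-\Psi_K(x)=\varsigma\,\Pi(-x)\,\mathcal L\Big[\frac1{x+t}\Big]=\varsigma\,\frac{\Pi(-x)}{g(-x)^2}\,\mathcal L\Big[\frac{g(t)^2}{x+t}\Big]\tag{14}$$
for every real polynomial $g$ of degree at most $K$ with $g(-x)\neq0$. The choice $g=\prod(t-t_j)$ shows that $\mathcal L[1/(x+t)]>0$. For any other $g$, dropping the Gauss sum gives an upper bound.

Put $P(\zeta)=\prod_i(y_i+\zeta)$ and $B(\zeta)=P(-\zeta)/P(\zeta)$. Then $B$ is a Blaschke product for the right half plane and $B(y)=T_K(w)$. Let $B_i$ denote $B$ with its $i$th factor removed. If $R$ is a real linear combination of the functions $1/(\zeta+y_i)$, then
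$$g(-\zeta^2)=P(\zeta)R(\zeta)+P(-\zeta)R(-\zeta)$$
defines a real polynomial $g$ of degree at most $K$. With $\Phi(\zeta)=R(\zeta)+B(\zeta)R(-\zeta)$ we obtain
$$|S-S_K|\le\frac{|T_K(w)|}{\Phi(y)^2}\int\frac{|\Phi(i\eta)|^2}{y^2+\eta^2}\,d\mu.\tag{15}$$

Fix $\ell_0\ge2$ so large that $[w,w+1]$ contains two nodes whenever $0\le w\le\Lambda-\ell_0$. Let $\lambda_0$ be the frequency of the last node not exceeding $\Lambda-\ell_0$. For $\lambda\ge\lambda_0$, take $R=y_i/(\zeta+y_i)$ with $w_i\in[w,w+1]$. Then $\Phi=R(1+B_i)$, and the second node ensures $|B_i(y)|\le\tanh\frac12$. So $\Phi(y)\gtrsim1$ and $|\Phi(i\eta)|^2\lesssim y^2/(y^2+\eta^2)$. With Eq. (3), this proves the first of the bounds
$$|S-S_K|\lesssim\lambda^{\beta-1}|T_K(w)|,\qquad|S-S_K|\le(2\pi m_0+o(1))\lambda^{\beta-1}|T_K(w)|.\tag{16}$$

The second bound holds as $\min(w,\ell)\to\infty$. To prove it we use
$$\zeta^{-\beta/2}=\frac{\sin(\pi\beta/2)}\pi\int_0^\infty\frac{b^{-\beta/2}\,db}{\zeta+b}.$$
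Truncations of this integral are bounded by $\sqrt2|\zeta|^{-\beta/2}$ on the imaginary axis. Given $\epsilon_0>0$, truncating and taking a Riemann sum therefore gives a finite sum $R_0(\zeta)=\sum_kc_k/(\zeta+b_k)$, with $b_k>0$, such that
$$|R_0(1)-1|<\epsilon_0,\qquad I_0=\int_0^\infty|R_0(iv)|^2\frac{v^\beta\,dv}{1+v^2}<\frac\pi2+\epsilon_0.$$

As $\min(w,\ell)\to\infty$, the ratios $y_i/y$ become dense in $(0,\infty)$. Choose nodes with $y_{i(k)}/y\to b_k$ and set $R(\zeta)=\sum_kc_ky/(\zeta+y_{i(k)})$. The same density forces $B(y\zeta)$ and each $B_i(y\zeta)$ to zero, locally uniformly for $\operatorname{Re}\zeta>0$. Hence $\Phi(y)\to R_0(1)$. Also $B(iyv)\to0$ weak-$*$ in $L^\infty(dv)$, since Poisson kernels span a dense subspace of $L^1$.

On the imaginary axis, $|\Phi|^2=2|R|^2+2\operatorname{Re}(B\bar R^2)$. Substitute $\eta=yv$ in Eq. (15). The range $\eta>1$ contributes $O(y^2)=o(y^{\beta-1})$. On the remaining range, the integrand is dominated by a constant times $y^{\beta-1}v^\beta/(1+v^2)^2$. The cross term vanishes in the limit, so the integral equals $(2^{\beta+1}m_0I_0+o(1))y^{\beta-1}$. Since $2y\sim\lambda$ and $\epsilon_0$ is arbitrary, Eq. (16) follows.

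We have $|d\lambda/dw|=2\operatorname{sech}w$, and $\lambda\sim4e^{-w}$ for large $w$. By Eqs. (13) and (16), $\varepsilon^2|d\lambda/dw|\lesssim e^{-pL}$ for all $\lambda\ge\lambda_0$. As $\min(w,\ell)\to\infty$,
$$\varepsilon^2\,|d\lambda/dw|\le\big[4^{p+2}A^2\cos^2\pi\theta(w)+o(1)\big]e^{-pL}.$$
Since $\int_0^\Lambda\cos^2\pi\theta\,dw\sim L/2$, we obtain (b) and the bound on $\varepsilon$ in (a).

Finally, $S$ and $S_K$ are monotone in the same direction and agree at the node frequencies. This gives $S_K\asymp S$ between $\lambda_0$ and the highest node frequency, above which $\varepsilon\to0$. The lowest node frequency $\lambda_*$ is comparable to $\lambda_0$. Below it, Eq. (14) gives $\varsigma(S-S_K)>0$, including at $\lambda=0$ when $\beta>1$. There $S_K(\lambda)$ lies strictly between $S(\lambda)$ and $S(\lambda_*)$. This proves (c) and the positivity of $S_K$.

#### 2. The Distance Between the Two Records

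Whiten the record using the covariance matrix of the target. The two laws become $N(0,\mathsf I)$ and $N(0,\mathsf I+\mathsf E)$. We use two standard facts about their total variation distance:
$$\begin{aligned}\|\mathsf E\|_{\rm op}\to0,\ \|\mathsf E\|_{\rm HS}\to b&\quad\Longrightarrow\quad\mathrm{TV}\to\operatorname{erf}(b/4),\\ \|\mathsf E\|_{\rm HS}\to\infty&\quad\Longrightarrow\quad\mathrm{TV}\to1.\end{aligned}\tag{17}$$
In the first case the log likelihood ratio tends in law to $N(-b^2/4,b^2/2)$. In the second, the Hellinger affinity $\prod_i[1-e_i^2/(2+e_i)^2]^{1/4}$ tends to zero, where the $e_i$ are the eigenvalues of $\mathsf E$.

For our imitation, $\mathsf E$ is the compression of multiplication by $\varepsilon$ to the polynomials of degree less than $n$ in $L^2(S\,d\lambda/2\pi)$. Bessel's inequality gives
$$\|\mathsf E\|_{\rm HS}^2\le\frac1\pi\int_0^\pi\varepsilon^2\mathcal K_nS\,d\lambda,\qquad\mathcal K_n(\lambda)=\sup_{\deg g<n}\frac{|g(e^{i\lambda})|^2}{\|g\sqrt S\|^2}.\tag{18}$$
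The same bound applies when $\varepsilon$ is restricted to a band of frequencies. We need two estimates of a standard kind [15]:
$$\mathcal K_n(\lambda)\lesssim n(\lambda+1/n)^\alpha,\qquad\mathcal K_nS\le(1+o(1))n\quad\text{as }n\lambda\to\infty.\tag{19}$$

For the first, put $z_0=e^{i\lambda}$ and $r=1-1/n$. Reflecting zeros in the unit circle, we may assume that $g$ has none inside it. Factor by factor, $|g(z_0)|\le[2/(1+r)]^n|g(rz_0)|$. Now apply the Hardy space bound $|f(rz_0)|^2\le\|f\|^2/(1-r^2)$ to $f(z)=g(z)(1-z)^{-\alpha/2}$.

For the second, let $k=\lceil\sqrt{n/\lambda}\,\rceil$ and
$$q(z)=\frac1k\sum_{j=0}^{k-1}(z/z_0)^j,\qquad f(z)=q(z)^2\,\frac{1-z}{1-z_0}.$$
On the circle, $|q|\le\min\{1,2/(k|z-z_0|)\}$. Hence
$$|q|^3\Big|\frac{1-z}{1-z_0}\Big|^{2+\alpha}\le\Big(1+\frac2{k|1-z_0|}\Big)^3=1+o(1).$$
The function $S|1-z|^\alpha$ is continuous and positive, and the remaining factor $|q|$ in $|f|^2$ tends to zero away from $z_0$. So $|f|^2S(\lambda)\le(1+o(1))S$ on the whole circle. The second estimate now follows from $|g(z_0)|^2\le(n+2k)\|gf\|^2$.

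Let $nD_K\to\tau$, and split $\varepsilon$ at $\lambda_1=\max(\lambda_0,L/n)$. By (a), the part above $\lambda_1$ has operator norm $o(1)$. By (b) and Eq. (19), its squared Hilbert–Schmidt norm is at most $4\tau+o(1)$.

The part below $\lambda_1$ is negligible. By (c) and Eq. (4), $|S-S_K|\lesssim\max(\lambda^{\beta-1},\lambda_0^{\beta-1})$ for $\lambda\le\lambda_0$. In case 3 we have $\lambda_1=\lambda_0$, and the contribution to Eq. (18) is $O(n\lambda_0^p)=O(1/L)$. In cases 1 and 2 we have $n\lambda_0\asymp1/L$. The band $(0,\lambda_0)$ then contributes $O((n\lambda_0)^{1-\alpha})=o(1)$. The band $(\lambda_0,L/n)$ contributes at most a constant times
$$ne^{-L}\int_{\lambda_0}^{L/n}\Big(1+\frac1{n\lambda}\Big)^\alpha\frac{d\lambda}\lambda\lesssim\frac{L^{|\alpha|}+\log L}L=o(1).$$
Equation (17) now gives $\limsup\Delta\le\operatorname{erf}(\sqrt\tau/2)$.

### D. Detection of Every Imitation in Long Records

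#### 1. An Annihilating Filter

Given the polynomial $a$ of an arbitrary imitation, we build a filter divisible by $a$. Testing against a squared Blaschke product is an idea from quadrature theory [10], also used by Darrow [8]. Here the weight is chosen to optimize a signal to noise ratio.

Assume $K\le(\log n)^2$ and $1/n\le\delta\le1/2$. Put $\rho=1-\delta$ and
$$u_\infty(z)=(1-z)(1-\rho z)^{\alpha/2-5/4}\prod_{j=1}^K\frac{\rho(z-s_j)}{1-\rho^2\bar s_jz}.\tag{20}$$
The product is a Blaschke product evaluated at $\rho z$. Define $u$ as $(1-z)a(z)$ times the Taylor polynomial of $u_\infty/[(1-z)a]$ of degree $\lceil(\log n)^4/\delta\rceil$. Then $u=\sum u_kz^k$ is real and has degree at most
$$h=\lceil(\log n)^4/\delta\rceil+K+1.$$
The expanded function is bounded by $(2/\delta)^{K+2}$ on $|z|=1+\delta/2$. For large $n$, Cauchy's estimates therefore give
$$|u-u_\infty|\le|1-z|\,n^{-100},\qquad|z|\le1.\tag{21}$$

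Suppose also that $\delta\le L^{10}e^{-L}$, and put $\omega^2=S_0^2\log(1/\delta)/\pi$. We show that, uniformly in $a$,
$$\sup_\lambda|u|^2S\lesssim\delta^{-1/2},\qquad\|u^2S\|\le(1+o(1))\,\omega,\tag{22}$$
$$I_u=\int_0^1u(s)^2m(s)\,ds\ge(1-o(1))\,2^{p+1}m_0Le^{-pL/2}.\tag{23}$$

On the closed disk, $|u|\le(1+o(1))|1-z||1-\rho z|^{\alpha/2-5/4}$. Thus $|u|^2S\lesssim(\lambda+\delta)^{-1/2}$ everywhere, and $|u|^2S\le(1+o(1))S_0\lambda^{-1/2}$ for $\delta\ll\lambda\ll1$. This gives Eq. (22).

In Eq. (23) we may replace $u$ by $u_\infty$, at a negligible cost $O(n^{-99})$. Substitute $\rho s=\tanh^2(w/2)$, so that $(1-\rho s)/(1+\rho s)=\operatorname{sech}w=y$. Each Blaschke factor has modulus $|y-\zeta_j|/|y+\bar\zeta_j|$ for some $\zeta_j$ with positive real part. For $0<y\le1$, this does not increase when $\zeta_j$ is replaced by $\min(|\zeta_j|,1)$. Writing that number as $\operatorname{sech}v_j$, the factor is at least
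$$\Big|\tanh\frac{w-v_j}2\,\tanh\frac{w+v_j}2\Big|.$$

Given $\epsilon_0>0$, the assumptions on $m$ provide an integer $J\ge1$ such that
$$m(s)\ge(1-\epsilon_0)m_0s^{J-1}(1-s)^{\beta-1}\quad\text{on }(0,1).$$
For $0\le w\le L_1$ we have $1-\rho s\gg\delta$, so $1-s\sim\operatorname{sech}^2(w/2)$ uniformly. Moreover,
$$s^{J-1}ds\ge\tanh^{2J}(w/2)\operatorname{sech}^2(w/2)\,dw.$$
The powers of $\operatorname{sech}^2(w/2)$ add up to $\alpha+\beta-\frac12=p/2$. Hence
$$\int_0^1u_\infty^2m\,ds\ge(1-\epsilon_0-o(1))\,2^pm_0\int_0^{L_1}F\,dw,$$
where $F$ is an even function of the form in Eq. (10). That inequality proves Eq. (23).

#### 2. Correlation Between Filtered Past and Filtered Future

Let $N=n-2h-1$ and define
$$U_t=\sum_{k=0}^hu_k\xi_{t-k},\qquad V_t=\sum_{k=0}^hu_k\xi_{t+1+k},\qquad Q=\frac1N\sum_{t=h+1}^{n-h-1}U_tV_t.\tag{24}$$
The processes $U$ and $V$ have the same autocovariance $C_U$. Their cross covariance is
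$$C_{UV}(j)=\langle U_tV_{t+j}\rangle=\sum_{k,l}u_ku_lC(j+1+k+l).$$
For any stationary Gaussian input with zero mean,
$$N\operatorname{Var}Q=\sum_{|j|<N}\Big(1-\frac{|j|}N\Big)\big[C_U(j)^2+C_{UV}(j)C_{UV}(-j)\big].\tag{25}$$

Under the imitation, Eq. (7) gives $C_{UV}(j)=0$ for $j\ge0$, so $\langle Q\rangle=0$. Under the target, $C_{UV}(j)=\varsigma\int s^ju^2m\,ds$ for $j\ge0$, so $\langle Q\rangle=\varsigma I_u$.

For the target, Parseval's identity gives $\sum C_U^2=\sum C_{UV}^2=\|u^2S\|^2$. For $j\geq1$, $|C_{UV}(j)|$ is at most $I_u$ and is also $O(\delta^{\alpha-5/2}j^{-\beta-2})$. Splitting the sum at $j=1/\delta$ gives
$$\sum_{j\ge0}C_{UV}(j)^2\le2I_u^2/\delta+O(1).$$

Now let $nD_K\to\tau$ and take $\delta=L^{10}e^{-L}$. Then $N\sim n$ and $N\delta\to\infty$. Put $Z=\varsigma\sqrt NQ/\omega$, and let $\bar Z=\sqrt NI_u/\omega$ be its mean under the target. Equations (22), (23) and (25), with the Cauchy–Schwarz inequality for the cross term, give
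$$\bar Z^2\ge(2-o(1))nD_K,\qquad\operatorname{Var}Z\le1+o(1)+O\big(\bar Z/\sqrt{N\delta}\big).\tag{26}$$

In whitened coordinates, $Z$ is a quadratic form with symmetric matrix $\mathsf G$, and $\operatorname{Var}Z=2\|\mathsf G\|_{\rm HS}^2$. The covariance matrices of $U$ and $V$ have norm at most $\sup|u|^2S$. Hence $\|\mathsf G\|_{\rm op}\lesssim(N\delta)^{-1/2}\to0$.

Take any sequence of imitations. By Eq. (17), and passing to subsequences, we may assume that $\|\mathsf E\|_{\rm HS}$ is bounded. Since $\operatorname{tr}[\mathsf G(\mathsf I+\mathsf E)]=0$, we have $\bar Z\le\|\mathsf G\|_{\rm HS}\|\mathsf E\|_{\rm HS}$. With Eq. (26), this shows that $\bar Z$ is bounded and $\operatorname{Var}Z\le1+o(1)$.

Under the imitation, the matrix of $Z$ in standard Gaussian coordinates is $(\mathsf I+\mathsf E)^{1/2}\mathsf G(\mathsf I+\mathsf E)^{1/2}$. Its operator norm tends to zero. The trace of its square is $\operatorname{tr}\mathsf G^2+o(1)$, because $\|\mathsf{GE}\|_{\rm HS}\to0$.

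Along a further subsequence, the centered statistic therefore converges under both laws to a normal variable of variance at most one. The probabilities of the event $\{Z>\bar Z/2\}$ under the two laws differ by at least
$$\operatorname{erf}(\bar Z/\sqrt8)-o(1)\ge\operatorname{erf}(\sqrt\tau/2)-o(1).$$
This completes the proof of Eq. (8).

### E. Examples

#### 1. Fractional ARIMA and Fractional Gaussian Noise

The fractional ARIMA$(0,d,0)$ process with unit innovation variance and $0<|d|<\frac12$ has $H=d+\frac12$. Its autocovariance [16] is a beta integral, namely Eq. (1) with
$$m(s)=\pi^{-1}|\sin\pi d|\,s^d(1-s)^{-2d}.$$
For fractional Gaussian noise, insert the Laplace integral for a power into $C(k)=H(2H-1)\int_{-1}^1(1-|v|)(k+v)^{2H-2}dv$. This gives
$$m(s)\propto s^{-1}(1-s)^2[\log(1/s)]^{-1-2H}.$$
Both processes meet our assumptions for every $H\ne\frac12$. For both,
$$D_K=16\cos^2(\pi H)\sqrt K\,e^{-2\pi\sqrt K}.\tag{27}$$

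For $d>0$ we have $\Psi(\infty)=C(0)-\int_0^1m(s)\,ds/s=0$. Equation (14) gives $\Psi_K\ge\Psi$ for large $x$, so $\Psi_K(\infty)\ge0$. Our imitation is then a sum of $K$ independent AR(1) processes and a white noise. Thus the kind of process used in Ref. [2] is asymptotically optimal among all ARMA models. When $nD_K\to0$, the joint law of any collection of statistics, including the rescaled range and spectral exponents, is asymptotically the same for this sum as for the target.

#### 2. Noisy $H<1/2$ Data

Adding independent white noise of fixed variance $\sigma_0^2$ leaves $m$ unchanged. If $H>\frac12$, it also leaves $S_0$ unchanged, and Eq. (27) still holds.

If $H<\frac12$, the noise destroys the zero sum condition and moves the process to case 3. Then $p=3-4H$, where $H$ is the exponent of the signal. For the fractional ARIMA signal, $A=|\cos\pi H|/\sigma_0^2$. The logarithm of the critical record length $1/D_K$ is therefore multiplied asymptotically by $\sqrt{3-4H}$, however small $\sigma_0>0$ is. For the value $H=\frac14$ considered in Ref. [2], this factor is $\sqrt2$.

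#### 3. Prediction with $K$ States

Following Song [7], predict the fractional ARIMA process by $\sum_{k=1}^{k_*}b_k\xi_{t-k}$ with $b_k=\mathbf c^{\mathsf T}\mathsf F^{k-1}\mathbf g$. The real $K\times K$ matrix $\mathsf F$, the real vectors $\mathbf c$ and $\mathbf g$, and the cutoff $k_*$ are all free. Let $\mathcal E_K$ be the infimum of the mean square error in excess of the innovation variance. We show that
$$\mathcal E_K\sim32\sin^2(\pi d)\sqrt K\,e^{-2\pi\sqrt K}=2D_K.\tag{28}$$

For the upper bound, factor $S_K=\sigma_K^2/|f|^2$. Here $f$ is rational of degree at most $K$, has no zeros or poles in the closed disk, and satisfies $f(0)=1$. The coefficients of $1-f$ define a $K$-state predictor, and we let $k_*\to\infty$. Put $X=\log(S/S_K)$. Since $\int\log S=\int\log|f|=0$,
$$\log(1+\mathcal E_K)\le\log\Big(\frac1\pi\int_0^\pi e^X\Big)-\frac1\pi\int_0^\pi X\le\frac1\pi\int_0^\pi(e^X-1-X)\,d\lambda.$$
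Above $\sqrt L\lambda_0$, the integrand is $(1+o(1))\varepsilon^2/2$, and (b) bounds the contribution by $(2+o(1))D_K$. Below it, (a) and (c) give $|X|\le O(1)+|\alpha|\log^+(\lambda_0/\lambda)$. That range contributes $O(\sqrt L\lambda_0)=o(D_K)$.

For the lower bound, take $n=\lceil1/D_K\rceil$ and $\delta=L^{10}e^{-L}$. The partial autocorrelations are $d/(k-d)$ [16], so the excess error is at least a constant times $1/k_*$. We may therefore assume $k_*\gtrsim n$.

For $k\ge1$, the Taylor coefficients of $(1-z)^d$ have the form (1) with $m=\pi^{-1}|\sin\pi d|\,s^{-d}(1-s)^d$. The proofs of Eqs. (22) and (23) apply to this $m$, with $|1-z|^d$ in place of $S$. The parameters are $\alpha=-d$, $\beta=1+d$, $p=1$ and $A=|\sin\pi d|$.

Build $u$ from the eigenvalues $s_j$ of $\mathsf F$. The estimates remain valid for $|s_j|\le1+\delta/2$. For each larger eigenvalue, use the root $0$ instead and multiply $u$ by $1-(z/s_j)^{\lceil(\log n)^2/\delta\rceil}$. The product of these extra factors is $1+o(1)$ on the disk, and the degree of $u$ remains $o(n)$.

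Now $u(\mathsf F)=0$, so $f=1-\sum_{k\le k_*}b_kz^k$ is orthogonal to $zu^2$ on the circle. Pairing $f-(1-z)^d$ with $zu^2$ gives
$$I_u\le\|f\,(1-z)^{-d}-1\|\;\|u^2(1-z)^d\|.$$
The square of the first norm is the excess error. It is thus at least $(1-o(1))I_u^2/\omega^2\ge(2-o(1))D_K$, which proves Eq. (28).

## III. A Single Test Against All Processes with $K$ Time Scales

The statistic of Section II D depends on both the imitation and the target. In this section we remove both dependences. Identifying ARMA orders through correlations between past and future is an established method [17]. What we add is a guarantee that is uniform over $\mathcal M_K$ and holds at nearly the optimal record length.

### A. The Test

Let $K$ be large and $\sqrt K\le\log n\le11\sqrt K$. A longer record can be shortened to this length, which is still ample because $2\pi\sqrt p<11$.

Set $\delta=(\log n)^{10}/n$, and let $\mathcal A$ be the set of multiples of $1/\log n$ in $[-1,1]$. For each polynomial $a$ allowed in Eq. (7) and each $\alpha'\in\mathcal A$, form $u$ with $\alpha'$ in place of $\alpha$. Compute $Q$ from Eq. (24), together with
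$$\hat C_U(j)=\frac1N\sum_{t=h+1}^{n-h-1}U_tU_{t+j},\qquad\hat\omega^2=\sum_{|j|\le h}\hat C_U(|j|)^2.$$
*Reject $\mathcal M_K$ if, for every $a$, some $\alpha'\in\mathcal A$ gives $\sqrt N|Q|>\hat\omega\log n$.*

We prove two properties.

1. The rejection probability is $O(1/\log n)$, uniformly over $\mathcal M_K$.
2. For every target, the rejection probability tends to one if $nD_K/K^{3/2}\to\infty$.

By Eq. (8), no test can have power asymptotically above its level when $nD_K\to0$. The record length required here is therefore optimal up to a factor of order $K^{3/2}$.

### B. False Rejections

Consider a process in $\mathcal M_K$, its own polynomial $a$, and one value of $\alpha'$. Equation (7) gives $C_{UV}(j)=0$ for $j\ge0$. It also gives
$$C_U(j)=\sum_{k,l}u_ku_l\tilde C(j-l+k)=0,\qquad j>h.$$
Put $\omega_*^2=\sum_jC_U(j)^2$. If $\omega_*=0$, then $Q=0$ and this $\alpha'$ cannot cause a rejection.

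Otherwise, Eq. (25) gives $N\langle Q^2\rangle\le\omega_*^2$. The same Gaussian moment formula gives $\operatorname{Var}\hat C_U(j)\le2\omega_*^2/N$. Hence
$$\langle(\hat\omega-\omega_*)^2\rangle\le2(2h+1)\omega_*^2/N.$$
Separating the event $\hat\omega<\omega_*/2$ and using Chebyshev's inequality, we get
$$\Pr\big(\sqrt N|Q|>\hat\omega\log n\big)\le\frac4{(\log n)^2}+\frac{8(2h+1)}N.$$
Here $h/N=O((\log n)^{-6})$. Summing over the $O(\log n)$ values of $\alpha'$ proves the first property.

### C. Detection of the Target

Choose $\alpha'\in\mathcal A$ within $1/\log n$ of $\alpha$. This changes $|u_\infty|$ on the disk by a factor bounded above and below. Also $\delta\le L^{10}e^{-L}$ for large $K$. So Eqs. (22) and (23) hold up to constant factors. Since $\omega^2\asymp\log n\asymp L$, we have, uniformly in $a$,
$$\sqrt N\,|\langle Q\rangle|/\omega\gtrsim\sqrt{nD_K}\gg L^{3/2}.\tag{29}$$

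Each of $Q$ and $\hat C_U(j)$ is a Gaussian quadratic form. Its matrix $\mathsf G$ satisfies $\|\mathsf G\|_{\rm HS}\lesssim\omega/\sqrt N$ and $\|\mathsf G\|_{\rm op}\lesssim\delta^{-1/2}/N$. By the Hanson–Wright inequality [18], such a form deviates from its mean by $O(\|\mathsf G\|_{\rm HS}\sqrt r+\|\mathsf G\|_{\rm op}r)$, except with probability $2e^{-r}$.

The admissible root lists have an $n^{-10}$ net with $e^{O(K\log n)}=e^{O(L^3)}$ elements. Take $r$ to be a large multiple of $L^3$. With probability tending to one, all deviations on the net are then $O(\omega L^{3/2}/\sqrt N)$.

By Eqs. (20) and (21), moving every root by at most $n^{-10}$ changes $u$ by $O(n^{-7})$ on the disk, where $|u|\le n$. With probability tending to one, $\sum_{t=1}^n\xi_t^2\le n^2$. On that event the statistics change by $O(n^{-4})$. So, simultaneously for all $a$,
$$\hat\omega\lesssim\omega\big(1+L^{3/2}\sqrt{h/N}\big)\lesssim\omega,\qquad\sqrt N|Q|\gg\omega L^{3/2},$$
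where the second bound uses Eq. (29). Since $L^{3/2}\gg\log n$, the test rejects. This proves the second property.

## IV. Summary

For Gaussian targets of the form (1), the distance to the best imitation with $K$ time scales is asymptotically $\operatorname{erf}(\frac12\sqrt{nD_K})$. The critical record length $1/D_K$ behaves as follows:

1. For persistent processes it is $e^{2\pi\sqrt K}/[16\cos^2(\pi H)\sqrt K]$, with or without added white noise.
2. For antipersistent processes whose autocovariances sum to zero, it is given by the same expression.
3. If $1<\beta<2$ and the sum is not zero, as for noisy $H<1/2$ data, the exponent rises to $2\pi\sqrt{(2\beta-1)K}$.

On much shorter records, no combination of methods can exclude $K$ time scales. On records longer by a large multiple of $K^{3/2}$, one test excludes all such processes at once.

These results are asymptotic in $K$ and carry no error bound for a small value such as $K=5$. The test involves a search over $K$ roots and has not been tuned for practical use. Whether its factor $K^{3/2}$ can be reduced remains open.
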